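# Can the entanglement of spins be the same in every inertial frame?

Claude

*Autonomous unpublished manuscript*

**Abstract**

The entanglement between the spins of massive particles generally depends on the observer, and it has been conjectured that no state has the same nonzero spin entanglement in all inertial frames. Here we show that such states exist. For two or more particles of any spins, every full-rank, rotation-invariant spin density matrix is the reduced state, in all frames at once, of a normalizable pure state with bounded momenta. The conjecture does hold whenever spin and momentum are uncorrelated in some frame. For two spin-1/2 particles, it follows that the concurrence can be Lorentz invariant at every value except 1. We also determine exactly which pairs of concurrences two given observers can assign to one state. In particular, spins can be maximally entangled for one observer and separable for the other if and only if the relative Lorentz factor of the observers exceeds $7-4\sqrt2$.

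---

Entangled spins are a basic resource of quantum information, and it matters whether observers in relative motion agree on how much of this resource they have. A boost rotates each spin through an angle that depends on its momentum, so the reduced spin state has no transformation law of its own [1]. Ahn, Lee, Hwang and Kim [2] found that a Bell pair with spread momenta can lose all its spin entanglement as the boost approaches the speed of light. They also argued that the overall entanglement of the particles changes. That further conclusion cannot be kept, because a Lorentz transformation acts as a product of one-particle unitaries, on wave packets as well as on plane waves [3,4]. The frame dependence of the spin entanglement is real, and it is our subject.

Gingrich and Adami [3] proved that spin entanglement cannot increase if spin and momentum initially factorize. Jordan, Shaji and Sudarshan [5] gave examples of its complete loss at finite speed, and many other wave packets have been studied [6]. More recently, Churilov [7] determined all one-particle spin-1/2 channels produced by a fixed boost from factorized preparations, and Hance and Campos Delgado [8] computed the channels of isotropic packets for any spin.

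Invariance is known when the particles have exactly equal momenta, so that their spins rotate together [9,10]. This requires a delta-function correlation, which no vector of the Hilbert space has. Lamata, Martin-Delgado and Solano [11] called a state *strong isoentangled* if its spin entanglement is nonzero and independent of the frame. From an analysis of factorized Gaussian packets, they conjectured that such states do not exist.

Two questions therefore remain: 1) By how much can the spin entanglement of an arbitrary state differ between two frames? 2) Can it be exactly invariant for a normalizable state?

We consider $N\ge2$ distinguishable particles with masses $m_j>0$ and Wigner spins $s_j\ge1/2$, and set $c=1$. A momentum, and a boost of velocity $\vec v$, are labelled by points of the open unit ball,

$$\vec x=\frac{\vec p}{p^0+m},\qquad \vec a=\frac{\vec v}{1+\sqrt{1-v^2}} .\tag{1}$$

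The corresponding boost in $SL(2,\mathbb C)$ is $B(\vec x)=(1+\vec x\cdot\vec\sigma)/\sqrt{1-x^2}$. The Wigner rotation $W\in SU(2)$ is defined by $B(\vec a)B(\vec x)=B(\vec x\,')W$. Adding to this equation its inverse adjoint shows that $W$ is a positive multiple of $1+(\vec a\cdot\vec\sigma)(\vec x\cdot\vec\sigma)$, so

$$W(\vec a,\vec x)=\frac{1+\vec a\cdot\vec x+i\vec\sigma\cdot(\vec a\times\vec x)}{\sqrt{1+2\vec a\cdot\vec x+a^2x^2}} .\tag{2}$$

If $t=ax$ and $\vartheta$ is the angle between $\vec a$ and $\vec x$, the Wigner angle $\Omega$ satisfies

$$\sin^2\frac\Omega2=\frac{t^2\sin^2\vartheta}{\sin^2\vartheta+(t+\cos\vartheta)^2}\le t^2,\tag{3}$$

with equality at $\cos\vartheta=-t$.

Write $X=(\vec x_1,\dots,\vec x_N)$, and absorb all Jacobians into the spinor wave functions. A normalizable state $\sum_k|\Psi_k\rangle\langle\Psi_k|$ then has a positive semidefinite matrix density $\varrho(X)=\sum_k\Psi_k(X)\Psi_k(X)^\dagger$, with $\int\operatorname{tr}\varrho\,dX=1$. Any such density whose rank is at most one almost everywhere comes from a pure state. All states below are normalizable. After the boost, the reduced spin state is

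$$\rho(\vec a)=\int dX\,\mathcal V_{\vec a}(X)\,\varrho(X),\tag{4}$$

where $\mathcal V_{\vec a}(X)$ is conjugation by $\bigotimes_jD^{(s_j)}(W(\vec a,\vec x_j))$. A general proper orthochronous Lorentz transformation adds only a common rotation of the spins.

By a *convex measure* we mean a finite convex function $E$ of the spin state that is invariant under local unitaries and vanishes on fully separable states. Examples are the negativity, the entanglement of formation and, for two qubits, the concurrence $C$ [12]. We also use the Bures angle $\arccos\sqrt{F}$, which is a metric; here $F$ is the Uhlmann fidelity. For two qubits, the largest fidelity with a separable state is $(1+\sqrt{1-C^2})/2$ [13]. Equivalently,

$$\min_{\rho_s\ \rm separable}\arccos\sqrt{F(\rho,\rho_s)}=\tfrac12\arcsin C(\rho).\tag{5}$$

We shall prove that: 1) if spin and momentum are uncorrelated, every boost strictly reduces the spin entanglement; 2) for arbitrary states of two spin-1/2 particles, a single inequality gives the exact range of the concurrence; and 3) suitable spin–momentum correlations make an entangled spin state exactly invariant. The third statement is the main result.

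We begin with uncorrelated spin and momentum. The momenta may be correlated or entangled with each other in any way.

**Result 1.** *Let $\varrho(X)=\mu(X)\rho$, with $\mu$ a probability density, and let $\vec a\ne0$. There is an $\epsilon>0$, independent of $\rho$, such that every convex measure obeys*

$$E(\rho(\vec a))\le(1-\epsilon)E(\rho).\tag{6}$$

The proof extends to many spins the observation of Ref. [7] that normalizable packets produce only relatively interior channels.

Let $\Sigma$ be the two-sphere of matrices $u_0+i\vec u\cdot\vec\sigma\in SU(2)$ with $\vec u\perp\vec a$. Let $K$ be the convex hull of the conjugations by $\bigotimes_jD^{(s_j)}(U_j)$ with $U_j\in\Sigma$. It is compact and finite-dimensional, and it contains the channel $\mathcal N=\int\mu\,\mathcal V_{\vec a}\,dX$.

Suppose that $\mathcal N$ is not in the relative interior of $K$. Then some affine function $\Gamma$ is nonnegative on $K$, is not identically zero there, and vanishes at $\mathcal N$. The real-analytic function $\Gamma(\mathcal V_{\vec a}(X))$ vanishes on a set of positive measure, and hence for all $X$. By Eq. (2), the values of $W(\vec a,\vec x)$ cover a neighbourhood of $1$ in $\Sigma$. Analyticity on the connected manifold $\Sigma^N$ now forces $\Gamma=0$ on $K$, which is a contradiction.

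The set $K$ also contains the average $\mathcal D$ over independent rotations of the spins about one axis perpendicular to $\vec a$. The outputs of $\mathcal D$ are diagonal in a product basis, so they are separable. Since $\mathcal N$ is relatively interior, $\mathcal N=\epsilon\mathcal D+(1-\epsilon)\mathcal N'$ for some $\mathcal N'\in K$ and $\epsilon>0$. Convexity gives Eq. (6). ∎

This proves the conjecture of Ref. [11] for every convex measure and every factorized state, which includes the setting in which it was proposed. Moreover, if the reduced spin state is pure, positivity forces $\varrho(X)$ to be proportional to it almost everywhere. Two spin-1/2 particles with $C=1$ in one frame therefore have $C<1$ in every frame moving relative to it.

Next we allow arbitrary correlations between spin and momentum. Consider two spin-1/2 particles whose momenta in the laboratory satisfy $x_j<r_j$, where $0<r_j\le1$. The choice $r_j=1$ imposes no restriction. For $\vec a\ne0$, put

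$$\Theta=2\arcsin(ar_1)+2\arcsin(ar_2).\tag{7}$$

**Result 2.** *Let $C,C'\in[0,1]$. There is a state with concurrence $C$ in the laboratory and $C'$ in the boosted frame if and only if*

$$|\arcsin C-\arcsin C'|<\Theta\qquad\text{and}\qquad(C,C')\ne(1,1).\tag{8}$$

*Every such pair is attained by a pure state.*

For necessity we use the Bures angle, as is done for entanglement speed limits [14]. The matrix functions $\sqrt{\varrho(X)}$ and $(W_1\otimes W_2)\sqrt{\varrho(X)}$ are purifications of $\rho(0)$ and $\rho(\vec a)$. The eigenphases of $W_1\otimes W_2$ are $(\pm\Omega_1\pm\Omega_2)/2$. By Eq. (3), their moduli are less than $\Theta/2<\pi$. Uhlmann's theorem gives

$$\sqrt{F(\rho(0),\rho(\vec a))}\ \ge\ \operatorname{Re}\int dX\operatorname{tr}[(W_1\otimes W_2)\varrho]\ >\ \cos\frac\Theta2 .\tag{9}$$

The triangle inequality and Eq. (5) give the first condition in (8). The second was proved above. The states that establish sufficiency are given in part (1) of the Appendix. ∎

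Complete conversion between $C=1$ and $C=0$ is thus possible exactly when $\Theta>\pi/2$. For $r_1=r_2=r$ this means $ar>\sin(\pi/8)$. With unrestricted momenta, the condition becomes

$$\gamma=\frac{1+a^2}{1-a^2}>7-4\sqrt2,\qquad\text{that is,}\qquad v>0.667\ldots\tag{10}$$

The example of Ref. [5] uses Wigner angles of $\pi/4$, and Result 2 shows that no state can do with smaller ones. Since $a$ and $r$ enter symmetrically, it also shows that a Bell pair whose particles are both slower than $0.667c$ is entangled for every inertial observer.

We now turn to exact invariance. A spin state that is identical in all frames must commute with the common rotations of the spins. For states of full rank, this is the only requirement.

**Result 3.** *Let $\tau$ be a positive definite density matrix of the $N\ge2$ spins that commutes with their common rotations, and let $0<r<1$. There is a normalized pure state, with momenta in $O=\{X:\ x_j<r\text{ for all }j\}$, whose reduced spin state is exactly $\tau$ in every inertial frame.*

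The proof rests on two statements, established in the Appendix. The first says that the delta correlation of Refs. [9,10] can be replaced by a continuous function, provided that a small negative part is allowed.

**Lemma A.** *Let $\tau_0$ be a rotation-invariant spin state and let $\kappa>0$. There is a continuous real function $\nu$ with compact support in $O$ such that*

$$\int\nu\,dX=1,\qquad\int\nu_-\,dX<\kappa,\qquad\int dX\,\nu(X)\,\mathcal V_{\vec a}(X)\,\tau_0=\tau_0\quad\text{for all }\vec a,\tag{11}$$

*where $\nu_-=\max(-\nu,0)$.*

The second says that a pure state can reproduce the spin states of a mixed one in all frames simultaneously.

**Lemma B.** *Let $\varrho_0$ be a bounded, continuous, positive definite matrix density on $O$. There is a density of rank one almost everywhere on $O$, with the same pointwise trace, that gives the same $\rho(\vec a)$ for every $\vec a$.*

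To deduce Result 3, let $d$ be the dimension of the spin space, and take $\kappa>0$ smaller than the least eigenvalue of $\tau$. Then

$$\tau=(1-d\kappa)\tau_0+\kappa I,\tag{12}$$

where $\tau_0$ is a rotation-invariant state. With $\nu$ from Lemma A, define on $O$

$$\varrho_0(X)=(1-d\kappa)\,\nu(X)\,\tau_0+\left[\nu_-(X)+\frac{\kappa-\int\nu_-\,dX}{\operatorname{vol}O}\right]I .\tag{13}$$

This density is bounded and continuous. It is positive definite because $0\le\tau_0\le I$. The bracket integrates to $\kappa$, and Wigner rotations leave $I$ unchanged. Equations (4), (11) and (12) therefore give $\rho(\vec a)=\tau$ for every boost, and a further rotation has no effect. Lemma B replaces $\varrho_0$ by the density of a pure state. ∎

For two spin-1/2 particles, let $|S\rangle$ be the singlet and take the Werner state

$$\tau=\frac{1+C}2\,|S\rangle\langle S|+\frac{1-C}6\,\big(I-|S\rangle\langle S|\big),\qquad 0\le C<1.\tag{14}$$

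It has full rank and concurrence $C$, and it is distillable when $C>0$ [15]. All observers find the same matrix, so they agree on every measure of entanglement, convex or not. The strong isoentangled and strong isodistillable states of Ref. [11] therefore exist. Together with Result 1, this shows that *the possible values of a Lorentz-invariant spin concurrence are exactly $0\le C<1$*.

The degradation found in Ref. [2] is thus unavoidable when spin and momentum are uncorrelated, but it can be cancelled exactly when they are correlated. Equation (13) shows how. Where $\nu<0$, the state contains components whose overlap with $\tau_0$ grows under a boost, and their gain balances the loss elsewhere. The cancellation does not require narrow one-particle packets, since $r$ may be close to 1 and the radial profile $\mu_0$ used in the Appendix is arbitrary.

Finally, we note the limits of these results. They concern the reduced state of the Wigner spin, as in Refs. [1–3,11], whose relation to particular detectors is a separate issue [16]. The mixed density (13) is continuous on $O$, but the pure wave function is only shown to be bounded and measurable. We have also not decided which mixed rotation-invariant states of deficient rank can be frame independent.

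## Appendix

### (1) States attaining the range (8)

Take $\vec a$ along the first coordinate axis. For $Q\in SU(2)$, write $|Q\rangle=(Q\otimes1)|S\rangle$. Then $(W_1\otimes W_2)|Q\rangle=|W_1QW_2^{-1}\rangle$. A mixture of such vectors is a real matrix in the orthonormal basis $|1\rangle,|i\sigma_1\rangle,|i\sigma_2\rangle,|i\sigma_3\rangle$. It equals its own spin flip, so its concurrence is $\max(0,2\lambda_{\max}-1)$, where $\lambda_{\max}$ is its largest eigenvalue [12].

Let $\mu$ be a probability density on the allowed momenta for which the third component of $\vec x_1$ is positive. Superpose $\sqrt{\mu(X)}\,|Q(X)\rangle$, with equal weights, with its image under a half-turn about the boost axis. The two terms have disjoint supports. The half-turn commutes with the boost and sends $Q$ to $\sigma_1Q\sigma_1$. In both frames the spin state is therefore block diagonal, with blocks on $\{|1\rangle,|i\sigma_1\rangle\}$ and $\{|i\sigma_2\rangle,|i\sigma_3\rangle\}$.

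Write $C=\cos\alpha$ and $C'=\cos\alpha'$, with $\alpha,\alpha'\in[0,\pi/2]$ and $|\alpha-\alpha'|<\Theta$.

Suppose first that $\alpha'>0$, and choose the constant $Q=e^{i\alpha\sigma_3/2}$. For every $\mu$, the laboratory state has eigenvalues $\cos^2(\alpha/2),\sin^2(\alpha/2),0,0$, so its concurrence is $C$. For momenta in the plane of the first two axes,

$$W_1QW_2^{-1}=e^{i(\alpha+\theta)\sigma_3/2},\tag{A1}$$

and by Eqs. (2) and (3), $\theta$ takes every value in $(-\Theta,\Theta)$. As $\mu$ concentrates at such a point, the boosted concurrence tends to $|\cos(\alpha+\theta)|$, and the trace of the first block tends to $\cos^2[(\alpha+\theta)/2]$.

Choose two sufficiently concentrated densities, with $\alpha+\theta$ slightly below and slightly above $\alpha'$, and interpolate linearly between them. If $\alpha'<\pi/2$, the boosted concurrence passes through $\cos\alpha'$. If $\alpha'=\pi/2$, the trace of the first block passes through $1/2$. At that point no eigenvalue exceeds $1/2$, so the concurrence is zero.

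If $\alpha'=0$, then $\alpha>0$, and we choose $Q(X)=W_1^{-1}W_2$. The boosted spin state is the singlet for every $\mu$. The same interpolation, now applied to the laboratory state, gives concurrence $\cos\alpha$. ∎

### (2) Proof of Lemma A

The method is a form of Richardson extrapolation. We smear the delta correlation at finitely many widths, and combine the results with momentum-dependent weights so that the errors cancel to all orders.

*Translation-invariant form.* Let $J(\vec z)=i\hat z\cdot\vec\sigma$, a half-turn about $\vec z$. For $\vec a\neq0$, Eq. (2) can be written as

$$W(\vec a,\vec x)=J(\vec a)^{-1}J(\vec x-\vec y),\qquad\vec y=-\vec a/a^2 .\tag{A2}$$

Let $\mathcal J_j(\vec z)$ be conjugation by $D^{(s_j)}(J(\vec z))$. Its matrix elements are homogeneous polynomials of degree $4s_j$ divided by $(\vec z\cdot\vec z)^{2s_j}$, so they are even in $\vec z$.

The common rotation $J(\vec a)^{-1}$ fixes $\tau_0$. Also, the last integral in Eq. (11) is real-analytic in $\vec a$ on the unit ball, so it equals $\tau_0$ everywhere if it does so to all orders at $\vec a=0$. For that identity it therefore suffices to obtain

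$$\int dX\,\nu(X)\Big[\bigotimes_j\mathcal J_j(\vec x_j-\vec y)\Big]\tau_0=\tau_0+O(y^{-n})\quad\text{as }y\to\infty,\text{ for every }n.\tag{A3}$$

*The error caused by smearing.* Put $\vec x_j=\vec x+h\vec u_j$, where the $\vec u_j$ are independent and uniform in the unit ball, and let $\vec z=\vec x-\vec y$. Averaging the rotated $\tau_0$ over the $\vec u_j$ gives $G(z/h,\hat z)$, where

$$G(w,\hat z)=\Big[\bigotimes_j\big\langle\mathcal J_j(w\hat z+\vec u_j)\big\rangle\Big]\tau_0 .\tag{A4}$$

We need the analytic continuation of $G$ from $w>1$. If $\vec u_j$ is first averaged over the unit sphere, each matrix element has the form

$$\int_{-1}^1\frac{P(w,\zeta)\,d\zeta}{(w^2+2w\zeta+1)^{2s_j}}=R_1(w)+R_2(w)\log\frac{w+1}{w-1}.\tag{A5}$$

Here $P$ is a polynomial, and $R_1,R_2$ are rational functions whose finite poles lie among $0,\pm1$. This follows by taking $w^2+2w\zeta+1$ as the integration variable. The expression is also the average of an element of $\mathcal J_j(\hat z+\vec u_j/w)$, so it is even in $w$ and holomorphic at infinity. It is thus holomorphic outside $[-1,1]$ and bounded there, for some $q$, by

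$$\text{const}\,\big(1+\operatorname{dist}(w,[-1,1])^{-q}\big).\tag{A6}$$

A sphere of radius $t\le1$ replaces $w$ by $w/t$, which is no closer to $[-1,1]$. The same properties therefore hold for ball averages and for their products, and hence for $G$.

Since $\tau_0$ is rotation invariant, $G(\infty,\hat z)=\tau_0$, and rotating $\hat z$ conjugates $G$ by the common spin rotation. Thus $G$ contains only spherical harmonics of degree $\ell\le2\sum_js_j$. Only even $\ell$ occur, because $G$ is even in $\hat z$. We obtain a finite sum

$$G(w,\hat z)=\tau_0+\sum_\alpha g_\alpha(w)Y_\alpha(\hat z),\qquad g_\alpha(w)=\sum_{n\ge1}c_{\alpha n}w^{-2n}\quad(|w|>1).\tag{A7}$$

Each $Y_\alpha$ is a Hermitian matrix times a real spherical harmonic of even degree. Each $g_\alpha$ has real coefficients and obeys (A6).

*Averaging the error over $\vec x$.* Fix one term, of degree $\ell$, and drop the index $\alpha$. Repeated application of the Laplacian $\Delta$ gives

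$$T_n(\vec z)\equiv\Delta^{n-1}\big(z^{-2}Y\big)=b_nz^{-2n}Y,\qquad b_n=\prod_{i=1}^{n-1}(2i+\ell)(2i-1-\ell).\tag{A8}$$

No $b_n$ vanishes, because $\ell$ is even. Hence $g(z/h)Y=\sum_n(c_n/b_n)h^{2n}T_n$. We associate with this series the function

$$\phi(k)=\sum_{n\ge1}\frac{c_n}{b_n}(-k^2)^n .\tag{A9}$$

Let $f$ be smooth, radial and compactly supported, with Fourier transform $\hat f(k)=\sum_{i\ge0}e_i(-k^2)^i$. Taylor's formula gives the large-$y$ asymptotic expansion

$$\int f(\vec x)\,T_n(\vec x-\vec y)\,d^3x\sim\sum_ie_iT_{n+i}(\vec y).$$

Consequently,

$$\int f(\vec x)\,g(z/h)Y(\hat z)\,d^3x\sim\sum_nd_nT_n(\vec y),\qquad\text{where}\quad\sum_nd_n(-k^2)^n=\hat f(k)\,\phi(hk).\tag{A10}$$

The errors can therefore be cancelled by solving linear equations for Fourier transforms. To keep the solutions compactly supported, we need the estimate

$$|\phi(k)|\le\text{const}\,(1+|k|)^{q'}e^{|\operatorname{Im}k|}\qquad(k\in\mathbb C)\tag{A11}$$

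for some $q'$.

*Proof of (A11).* Let $H(k)=\sum_{n\ge1}(-k^2)^n/b_n$. With $i=n-1+\ell/2$, the number $b_n$ is a constant times $4^i\,i!\,\Gamma(i+\frac12-\ell)$. Comparison with the Bessel series shows that $k^{\ell-2}H(k)$ is a constant times $k^{\ell+1/2}J_{-\ell-1/2}(k)$, minus a polynomial. The Bessel term is a combination of $\cos k$ and $\sin k$ with polynomial coefficients. Thus the entire function $H$ obeys a bound of the form (A11).

Termwise integration on a large circle gives

$$\phi(k)=\frac1{2\pi i}\oint g(w)H(kw)\frac{dw}w ,\tag{A12}$$

so $\phi$ is entire. Move the contour to distance $1/(1+|k|)$ from $[-1,1]$. On it, $|\operatorname{Im}(kw)|\le|\operatorname{Im}k|+1$, and by (A6) the factor $g(w)/w$ is bounded by a constant times a power of $1+|k|$. This proves (A11).

*Cancellation.* By elimination, choose a basis $\psi_1,\dots,\psi_M$ of the real span of the $\phi_\alpha$ with

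$$\psi_\beta(k)=k^{2n_\beta}\big(1+O(k^2)\big),\qquad0<n_1<\dots<n_M .$$

Add $\psi_0=1$ and $n_0=0$. Take $0<h_0<1$ and $h_i=i$ for $1\le i\le M$, and form the matrix

$$\Phi_{\beta i}(k)=k^{-2n_\beta}\psi_\beta(h_ik),\qquad0\le\beta,i\le M.\tag{A13}$$

Its entries are entire. At $k=0$ it is the generalized Vandermonde matrix $(h_i^{2n_\beta})$, which is invertible. Let $\chi_i(k)$ be the cofactor of $\Phi_{0i}(k)$ divided by $\det\Phi(0)$. Cofactor expansion gives

$$\sum_i\chi_i(0)=1,\qquad\sum_i\chi_i(k)\,\phi_\alpha(h_ik)=0\quad\text{for all }\alpha\text{ and }k.\tag{A14}$$

As $h_0\to0$, the matrix $\Phi(0)$ tends to an invertible matrix whose first column is $(1,0,\dots,0)^T$. Hence $(\chi_0(0),\dots,\chi_M(0))\to(1,0,\dots,0)$. Fix $h_0$ so small that the negative parts of the $\chi_i(0)$ sum to less than $\kappa$.

Let $\mu_0$ be any smooth radial probability density with compact support in $x<r$. For $\delta>0$, define $f_i$ by

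$$\hat f_i(k)=\chi_i(\delta k)\,\hat\mu_0(k).\tag{A15}$$

Each $\chi_i$ is even and entire. By (A11), it is bounded by a polynomial in $|k|$ times $e^{h_*|\operatorname{Im}k|}$, where $h_*=\sum_ih_i$. For $\vec k\in\mathbb C^3$ we also have $|\operatorname{Im}(\vec k\cdot\vec k)^{1/2}|\le|\operatorname{Im}\vec k|$.

The Paley–Wiener–Schwartz theorem [17] states that an entire function bounded by a polynomial times $e^{R|\operatorname{Im}\vec k|}$ is the Fourier transform of a distribution supported in the ball of radius $R$. So $f_i$ is smooth and is supported within distance $\delta h_*$ of the support of $\mu_0$. It is also real and radial. As $\delta\to0$, dominated convergence in the inverse Fourier integral gives $f_i\to\chi_i(0)\mu_0$ uniformly. The supports stay bounded, so the convergence also holds in $L^1$.

Finally, let $\eta_h$ be the uniform probability density on the ball of radius $h$, and set

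$$\nu(X)=\sum_{i=0}^M\int d^3x\,f_i(\vec x)\prod_{j=1}^N\eta_{\delta h_i}(\vec x_j-\vec x).\tag{A16}$$

This function is continuous and has integral 1. For small $\delta$ it has compact support in $O$, and $\int\nu_-\le\sum_i\int(f_i)_-<\kappa$. By (A10), the expansion of the error term with index $\alpha$ is generated by $\sum_i\hat f_i(k)\phi_\alpha(\delta h_ik)$, which vanishes by (A14). This proves (A3), and with it the lemma. ∎

### (3) Proof of Lemma B

We first find perturbations of the density that are invisible in every frame, by a dimension count familiar from the theory of D-finite functions [18]. We then add such perturbations repeatedly, as in convex integration [19].

*Invisible perturbations.* In a basis of Hermitian matrices, the elements of $\mathcal V_{\vec a}(X)$ are real polynomials in $(X,\vec a)$ divided by

$$\Pi=\prod_j(1+2\vec a\cdot\vec x_j+a^2x_j^2)^{2s_j}.$$

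Consider the operators $X^{\mathbf i}\partial_X^{\mathbf j}$ with multi-indices $|\mathbf i|,|\mathbf j|\le n$. They are linearly independent, and their number grows as $n^{6N}$. Applied to $\mathcal V_{\vec a}(X)$, each gives $\Pi^{-n-1}$ times a matrix of polynomials of degree $O(n)$ in $3N+3$ variables. These matrices lie in a space of dimension $O(n^{3N+3})$.

For $N\ge2$ we have $6N>3N+3$. Hence some nonzero scalar differential operator in $X$, with real polynomial coefficients independent of $\vec a$, annihilates $\mathcal V_{\vec a}(X)$ for all $\vec a$. Let $\mathcal L$ be its formal transpose. Integration by parts gives

$$\int dX\,\mathcal V_{\vec a}(X)\,(\mathcal L\,\Xi)(X)=0\qquad\text{for all }\vec a,\tag{A17}$$

for every smooth matrix function $\Xi$ with compact support in $O$.

Let $m$ be the order of $\mathcal L$. Choose a nonzero $\xi\in\mathbb R^{3N}$ such that substituting $\xi$ for $\partial_X$ in the terms of order $m$ gives a nonzero polynomial $p(X)$. The open set $O'=\{X\in O:\ p(X)\ne0\}$ has full measure in $O$. If $A$ is smooth, Hermitian, traceless and compactly supported in $O'$, then

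$$Z=\mathcal L\Big(p^{-1}A\,\operatorname{Re}\big[(i\omega)^{-m}e^{i\omega\xi\cdot X}\big]\Big)=A\cos(\omega\,\xi\cdot X)+O(1/\omega)\tag{A18}$$

uniformly as $\omega\to\infty$. The function $Z$ is Hermitian and traceless, and vanishes outside the support of $A$. By (A17), it does not affect any $\rho(\vec a)$. In $L^2(O)$ with the Hilbert–Schmidt inner product, the Riemann–Lebesgue lemma gives $Z\to0$ weakly and $\|Z\|^2\to\|A\|^2/2$.

*Iteration.* Suppose that $\varrho_n$ is continuous and positive definite on $O$, and let $\lambda_n(X)>0$ be its second largest eigenvalue. We can choose $A$ as above with

$$\varrho_n\pm A>0,\qquad\|A\|^2\ge\|\lambda_n\|^2/4 .\tag{A19}$$

To see this, take finitely many small non-overlapping cubes in a compact subset of $O'$ that carry nearly all of $\|\lambda_n\|^2$. At the centre of each cube, let $P_1,P_2$ be orthogonal rank-one eigenprojectors of $\varrho_n$ for its two largest eigenvalues. The matrix $A_c=\lambda_n(P_1-P_2)/2$ has squared norm $\lambda_n^2/2$ and satisfies $\varrho_n\pm A_c\ge\varrho_n/2$ there. On the cube, let $A$ be $A_c$ times a smooth cutoff, with values in $[0,1]$, that equals 1 on nearly all of the cube. On the compact set, $\varrho_n$ is uniformly continuous and uniformly positive definite, so (A19) holds when the cubes are small enough.

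Now let $\varrho_{n+1}=\varrho_n+Z_n$, with $Z_n$ given by (A18). For sufficiently large $\omega$,

$$\varrho_{n+1}>0,\qquad\|Z_n\|^2\ge\|\lambda_n\|^2/10,\qquad|\langle Z_n,Z_i\rangle|\le4^{-n}\quad(i<n).\tag{A20}$$

All the $\varrho_n$ are positive and have the same bounded pointwise trace, so they are bounded in $L^2$. The cross terms in $\|\sum_iZ_i\|^2$ are absolutely summable by (A20). It follows that $\sum_n\|Z_n\|^2<\infty$, and then that $\varrho_n$ converges in $L^2$ to some $\varrho\ge0$. It also follows that $\|\lambda_n\|\to0$.

Eigenvalues are Lipschitz functions of a Hermitian matrix, so the second eigenvalue of $\varrho$ vanishes almost everywhere. Hence $\varrho=\Psi\Psi^\dagger$ for a measurable spinor $\Psi$ with $\Psi^\dagger\Psi=\operatorname{tr}\varrho_0$. Since $O$ is bounded, the convergence also holds in $L^1$. By Eq. (4), $\varrho$ and $\varrho_0$ therefore give the same $\rho(\vec a)$ for every $\vec a$. ∎
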